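# Exact polynomial relaxation rates for boundary-driven energy exchange networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yao Li proved that an energy exchange chain with rate $\min\{K,\sqrt{\min(x_i,x_{i+1})}\}$ forgets its initial law at rate $t^{-2+\gamma}$ and approaches its steady state at rate $t^{-1+\gamma}$, for every $\gamma>0$. We prove that the rates are exactly $t^{-2}$ and $t^{-1}$, and we identify both leading terms in total variation. We also find the exact low-energy tail of the steady state and the leading term of the stationary correlations. The results hold without the cap $K$, on a general class of networks, and for rates vanishing like any power $a\in(0,1)$ of the smaller energy.

## 1. Introduction and results

### 1.1 The model

A *network* consists of a set $I$ of $N$ sites and finitely many edges. A *bulk edge* joins two sites. A *bath edge* $e$ joins one site to a bath of temperature $T_e>0$. Let $d_i$ be the number of edges at site $i$.

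The network is *grounded* if every site is joined to some bath by a path. It is *doubly grounded* if it also remains grounded when any one site and its edges are deleted. A chain with a bath at each end is doubly grounded, with $d_i=2$. So is a rectangular array with baths along two opposite sides.

Fix $a\in(0,1)$, $K\in(0,\infty]$, and a Lipschitz function $\psi:[0,1]\to(0,\infty)$ with $\psi(0)=1$. Put
$$R(u,v)=\min\Big\{K,\ (u\wedge v)^a\,\psi\Big(\frac{u\wedge v}{u\vee v}\Big)\Big\}.$$
The process $X_t$ lives on $\Omega=(0,\infty)^I$ and has the following jumps, each using a fresh uniform variable $p\in(0,1)$.

* A bulk edge $e=\{i,j\}$ rings at rate $R_e=R(x_i,x_j)$. Its *pool* is $Z_e=x_i+x_j$, and $(x_i,x_j)$ becomes $(pZ_e,(1-p)Z_e)$.
* A bath edge $e$ at $i$ rings at rate $R_e=R(x_i,T_e)$. Its pool is $Z_e=x_i+\xi$, where $\xi$ is a fresh exponential variable of mean $T_e$, and $x_i$ becomes $pZ_e$.

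Write $P^t$ for the semigroup, $\|\zeta\|=|\zeta|(\Omega)$ for the total variation norm, and $\mu_i$ for the $i$-th marginal of $\mu$. Set
$$W=\sum_i x_i,\qquad m=1\wedge\min_i x_i,\qquad m_2=1\wedge(\text{second smallest coordinate}),$$
with $m_2=1$ if $N=1$.

### 1.2 Previous results

Li [1] treats the chain with $a=1/2$, $\psi\equiv1$ and large finite $K$. His initial laws form classes $\mathcal M_\eta$, whose members integrate $m^{\eta-1}+W$. He proves that there is a unique invariant law $\pi$, and that for every $\gamma>0$ there is $\eta>0$ with
$$\|\mu P^t-\nu P^t\|=o(t^{-2+\gamma}),\qquad \|\mu P^t-\pi\|=o(t^{-1+\gamma})\qquad(\mu,\nu\in\mathcal M_\eta).$$
He also bounds $\pi(x_i<\varepsilon)$ from below, and proves a lower bound $ct^{-1-\gamma}$ on the distance to $\pi$ for one initial law built from $\pi$. He leaves open the lower bound for initial laws in $\mathcal M_\eta$.

I know of no later rigorous improvement. Li and Xu [2] study the uncapped chain by a partly numerical method. Li and Xie [3] remark that the cap can be removed with extra work. They conjecture the same convergence rate for $R(u,v)=\sqrt{uv/(u+v)}$, which is the case $a=1/2$, $K=\infty$, $\psi(z)=(1+z)^{-1/2}$. Li and Young [4] prove polynomial convergence for a related closed system. Brešar and Mijatović [5] give general drift criteria for lower bounds, which do not identify leading terms.

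### 1.3 New results

Define
$$\phi_i(x)=\sum_{e\ni i}R_e(x)\,\mathbb E[1/Z_e],\qquad \phi=\sum_i\phi_i,$$
where the expectation is over $\xi$. For small $u$, the energy at $i$ jumps into $du$ at rate $\phi_i(x)\,du$.

**Theorem 1 (steady state).** *On a grounded network there is a unique invariant law $\pi$. It is absolutely continuous, and $\|\mu P^t-\pi\|\to0$ for every law $\mu$. The numbers $\Phi_i=\pi(\phi_i)$ lie in $(0,\infty)$, and*
$$\pi(x_i<\varepsilon)\sim\frac{\Phi_i}{(1-a)d_i}\,\varepsilon^{1-a}\qquad(\varepsilon\to0).$$
*If $\mu,\nu$ integrate $m^{-\beta}+W^\theta$ for some $\beta\in(0,1]$ and $\theta>0$, then $\|\mu P^t-\nu P^t\|=O(t^{-\beta'/a})$ for every $\beta'<\beta$.*

The range of $a$ is optimal: for $a\ge1$ there is no invariant law (Remark 9).

In the remaining statements the network is doubly grounded. Let $\pi^{(i)}$ be the steady state of the network with site $i$ deleted. Define the signed measure
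$$D_{i,t}(u)=e^{-d_iu^at}\,\big(\delta_u\otimes\pi^{(i)}-\pi\big),$$
where $\delta_u$ acts on coordinate $i$. Error terms in identities between measures are meant in total variation.

Call $\mu$ *regular* if $\mu(m^{-\beta})<\infty$ for all $\beta<1$ and $\mu(m_2^{-1-\theta}+W^\theta)<\infty$ for some $\theta>0$. Point masses are regular. So is every law with finite mean energy and bounded one- and two-site marginal densities.

**Theorem 2 (exact contraction rate).** *Let $\mu,\nu$ be regular. The integrals*
$$g_i=g_i(\mu,\nu)=\int_0^\infty(\mu P^s-\nu P^s)(\phi_i)\,ds$$
*converge absolutely, and*
$$\mu P^t-\nu P^t=\sum_i\int_0^\infty D_{i,t}(u)\,\big[\mu_i(du)-\nu_i(du)+g_i\,du\big]+o(t^{-1/a}).\tag{1.1}$$
*In particular:*

*(a) If $\mu(m<u)+\nu(m<u)=O(u)$, then $\|\mu P^t-\nu P^t\|=O(t^{-1/a})$.*

*(b) If near $0$ the marginals have densities with finite limits $f_i^\mu,f_i^\nu$ at $0$, then*
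$$t^{1/a}\|\mu P^t-\nu P^t\|\longrightarrow\sum_i|\ell_i|+\Big|\sum_i\ell_i\Big|,\qquad \ell_i=\Gamma(1+\tfrac1a)\,d_i^{-1/a}\,(f_i^\mu-f_i^\nu+g_i).$$

*(c) For every $x$ there is $y$ such that this limit is positive for $\mu=\delta_y$, $\nu=\delta_x$.*

**Theorem 3 (exact convergence rate).** *Suppose $\mu(m^{-\beta}+W^\theta)<\infty$ for some $\beta>1-a$ and $\theta>0$. Then*
$$\pi-\mu P^t=\sum_i\frac{\Phi_i}{d_i}\int_0^\infty D_{i,t}(u)\,u^{-a}\,du+o(t^{1-1/a}).\tag{1.2}$$
*Consequently, with $\kappa_i=a^{-1}\Gamma(\frac1a-1)\,d_i^{-1/a}\,\Phi_i>0$,*
$$t^{1/a-1}\|\mu P^t-\pi\|\longrightarrow2\sum_i\kappa_i .$$

**Corollary 4 (stationary correlations).** *Let $f,h$ be bounded and continuous on $[0,\infty)^I$, with $\pi(f)=\pi(h)=0$. Then*
$$t^{1/a-1}\,\mathbb E_\pi[f(X_0)h(X_t)]\longrightarrow\sum_i\kappa_i\,(\delta_0\otimes\pi^{(i)})(f)\,(\delta_0\otimes\pi^{(i)})(h).$$

For Li's chain, with or without the cap, Theorem 2 gives the optimal rate $t^{-2}$, with $\ell_i=\frac12(f_i^\mu-f_i^\nu+g_i)$. Theorems 1 and 3 give
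$$\pi(x_i<\varepsilon)\sim\Phi_i\sqrt\varepsilon,\qquad \|\mu P^t-\pi\|\sim\frac{\pi(\phi)}{t}\quad\text{for every }\mu\in\mathcal M_\eta,\ \eta<\tfrac12 .$$
This settles the lower bound left open in [1]. Theorems 1 and 3 also prove the conjecture of [3]. The last assertion of Theorem 1 contains Li's contraction bound on all of $\mathcal M_\eta$. We do not track the dependence of the constants on $N$.

### 1.4 Method

We use Li's idea of a tower of Lyapunov functions built from block energies. Our exponents, however, cross the integrability threshold $1$ between single sites and larger sets. This shows that two nearly empty sites are negligible compared with one.

We then suppress the jumps that nearly empty a site. The modified process mixes exponentially fast, and Duhamel's formula isolates the effect of a single such jump.

Lemma 7 adapts the proofs of Harris-type theorems in [6, 7]. The principle that one long excursion produces the leading term is familiar from the renewal theory of Sarig [8] and Gouëzel [9]. The proofs use only standard facts about jump processes.

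## 2. A Lyapunov function

In Sections 2–4 the network is only assumed grounded. Constants $c,C>0$ may change from line to line. For each edge $e$ at a site $i$,
$$c\,m^a\le R_e\le Cx_i^a\le CZ_e^a.\tag{2.1}$$
Bath edges have bounded rates, and $W$ is constant between their rings. Hence the process does not explode.

Let $L$ be the generator. We use Dynkin's inequality, which follows by localization and Fatou's lemma: if $f,F\ge0$ and $Lf\le C-F$, then $f(X_t)+\int_0^t(F(X_s)-C)\,ds$ is a supermartingale.

**Lemma 5 (dissipation).** *Let $\tau$ be an independent exponential time of mean $1$. Let $q,m_0\in(0,1]$ and $H=W^q$. Then*
$$\tilde H(x):=\mathbb E_xH(X_\tau)\le H(x)-cH(x)\mathbf 1_{\{m(x)\ge m_0\}}+C.$$

*Proof.* A bath ring at $i$ changes $W$ by at most $\xi-(1-p)x_i$. The sum $\Xi$ of the variables $\xi$ used before $\tau$ has bounded mean.

Let $E$ be the event that some bath ring before $\tau$ has $p\le2/3$ and occurs at a site holding energy at least $c'W(x)$. Then
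$$H(X_\tau)\le(1-\tfrac{c'}3\mathbf 1_E)^qH(x)+\Xi^q .$$
It suffices to show that, for a suitable $c'\in(0,1)$, we have $\mathbb P_x(E)\ge c$ whenever $m(x)\ge m_0$.

*Case $K<\infty$.* Take a shortest path from a site of maximal energy to a bath. Require that the first rings be those of its edges, in order, all before $\tau$ and all with $p\in[\frac13,\frac23]$. Energies then stay above $3^{-N}m_0$, so all rates lie in $[c,K]$. This event therefore has probability at least $c$. It implies $E$ with $c'=3^{-N}/N$.

*Case $K=\infty$.* Components of the bulk graph evolve independently, and one of them carries energy at least $W/N$. We may therefore assume that the bulk graph is connected. The case $N=1$ is immediate, so let $N\ge2$.

Let $Y$, with generator $L_0$, be the process without bath edges. First take $W=1$. Write $u=\min_ix_i$ and $x_S=\sum_{i\in S}x_i$. Fix $\beta\in(a,1)$ and put
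$$G=\sum_{\emptyset\ne S\subsetneq I}k_{|S|}\,x_S^{-\beta},\qquad k_1=1,$$
with positive $k_n$ to be chosen.

Each such $S$ has an edge $\{i,j\}$ with $i\in S$ and $j\notin S$. Any such edge has rate between $cu^a$ and $Cx_{S\cup j}^a$. When it rings, $S$ is left with energy at least $p\,x_{S\cup j}$, where $p$ is the fraction given to $i$. Since $\mathbb Ep^{-\beta}<\infty$,
$$L_0G\le-c_0u^aG+C_0\sum_{S\subset I,\ |S|\ge2}k_{|S|-1}\,x_S^{a-\beta},$$
with $c_0,C_0$ independent of the $k_n$. Distinguishing $x_S>\Lambda u$ from $x_S\le\Lambda u$ gives, for any $\Lambda>0$,
$$x_S^{a-\beta}\le\Lambda^{a-\beta}u^{a-\beta}+\Lambda^au^ax_S^{-\beta}.$$
Given $k_{n-1}$, use this for $|S|=n$ with $\Lambda$ so large that $C_0k_{n-1}\Lambda^{a-\beta}\le2^{-N-2}c_0$. Then set $k_n=4C_0k_{n-1}\Lambda^a/c_0$. The term $S=I$ is constant, and $u^{-\beta}\le G\le Cu^{-\beta}$. We obtain $L_0G\le-\frac12c_0u^aG+C$.

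By concavity, for some $c_1>0$,
$$L_0G^{a/\beta}\le\tfrac a\beta G^{a/\beta-1}L_0G\le-2c+Cu^{\beta-a}\le-c+C\mathbf 1_{\{u\ge c_1\}}.$$
Apply Dynkin's inequality and rescale, using that the bulk rates are homogeneous of degree $a$. For every initial state $x$,
$$\mathbb E_x\int_0^t\mathbf 1\{\min_iY_i(s)\ge c_1W(x)\}\,ds\ \ge\ ct-C(\min_ix_i)^{-a}.$$
Choose $t_0$ so that the right side is at least $1$ for $t=t_0$ and all $x$ with $m(x)\ge m_0$.

Let $B$ be the total rate of the bath edges. It is bounded above. It is bounded below on the event in the indicator, since $W(x)\ge m_0$. Considering only the first bath ring, with $c'=c_1$,
$$\mathbb P_x(E)\ge\tfrac23\,\mathbb E_x\int_0^{t_0}B(Y_s)\,e^{-s-\int_0^sB(Y_r)dr}\,\mathbf 1\{\min_iY_i(s)\ge c_1W(x)\}\,ds\ge c.\qquad\square$$

**Proposition 6.** *Let $\theta\in(0,1]$. For every $\gamma\in(a,1)$ close enough to $1$, there are a measurable $U:\Omega\to[1,\infty)$ and exponents $0<\sigma<\rho<1$ such that, with $F=m^aU$,*
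$$\max(m^{-\gamma},W^{\theta/2})\le U\le C\,(m^{-\gamma}+m_2^{-1-\theta}+W^\theta),\tag{2.2}$$
$$F\ge U^\rho,\qquad \phi\le Cm_2^{a-1}\le CU^\sigma,\tag{2.3}$$
$$LU\le C-cF.\tag{2.4}$$

*Proof. Step 1: low energies.* Put $\gamma_{N+1}=1+\theta$. For $n=N,\dots,2$ in turn, choose $\gamma_n\in(1,\gamma_{n+1})$ so close to $1$ that
$$\sigma_n:=\frac{\gamma_n-1}{a}+\frac{1-a}{\gamma_{n+1}}<1-a.$$
Put $\sigma_1=(1-a)/\gamma_2$ and $\sigma=\max_n\sigma_n<1-a$. Let $\gamma_1=\gamma\in(a,1)$ be any number for which $\rho:=1-a/\gamma>\sigma$. Define
$$V=1+\sum_{\emptyset\neq S\subset I}x_S^{-\gamma_{|S|}}.$$
Then $x_S\ge V^{-1/\gamma_{|S|}}$ and $m\ge V^{-1/\gamma}$. In particular $m^aV\ge V^\rho$.

Say that $e$ *leaves* $S$ if it joins a site $i\in S$ to a bath or to a site $j\notin S$. Only these edges change $x_S$. The new value is $y+pZ_e$, where $y=x_{S\setminus i}$. With $n=|S|$, we claim that
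$$R_e\,\mathbb E(y+pZ_e)^{-\gamma_n}\le CV^\sigma.\tag{2.5}$$

If $n=1$, then $y=0$, and by (2.1) the left side is at most $C\,\mathbb EZ_e^{a-\gamma}$. This is bounded for a bath edge. For a bulk edge it is at most $CV^{(\gamma-a)/\gamma_2}\le CV^{\sigma_1}$.

If $n\ge2$, then $\gamma_n>1$. Treating $Z\le y$ and $Z>y$ separately gives
$$\int_0^1(y+pZ)^{-\gamma_n}dp\le C\,\frac{y^{1-\gamma_n}}{y+Z}.$$
So the left side of (2.5) is at most $Cy^{1-\gamma_n}\,\mathbb E(y+Z_e)^{a-1}$. Here $y\ge V^{-1/\gamma_{n-1}}\ge V^{-1/a}$. For a bath edge the expectation is at most $\mathbb E\xi^{a-1}<\infty$. For a bulk edge, $y+Z_e=x_{S\cup j}\ge V^{-1/\gamma_{n+1}}$. In both cases we get the bound $CV^{\sigma_n}$, which proves (2.5).

Since the network is grounded, some edge leaves each nonempty $S$. By (2.1) and (2.5), $LV\le-cm^a(V-1)+CV^\sigma$. As $m^aV\ge V^\rho$ and $\rho>\sigma$, there is $M\ge1$ with
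$$LV\le-cm^aV+C\mathbf 1_{\{V\le M\}}.\tag{2.6}$$

*Step 2: high energies.* Let $H=W^{\theta/2}$, and apply Lemma 5 with $m_0=M^{-1/\gamma}$. Conditioning on whether $\tau$ precedes the first jump gives $L\tilde H=\tilde H-H$. Therefore
$$L\tilde H\le C-cH\mathbf 1_{\{V\le M\}}.\tag{2.7}$$

Let $r=\rho\wedge\frac12$. By concavity and (2.6), $LV^r\le-cm^aV^r+C\mathbf 1_{\{V\le M\}}$.

Only a bath ring $x\to x'$ changes $H$, and it increases $H$ by at most $\xi^{\theta/2}$. For a bath edge $R_e\le C$, so (2.5) gives $R_e\,\mathbb EV(x')\le CV$. Hölder's inequality then gives
$$R_e\,\mathbb E[\xi^{\theta/2}V(x')^r]\le CV^r\le Cm^aV.$$
Hence
$$L(HV^r)\le-cm^aHV^r+CH\mathbf 1_{\{V\le M\}}+Cm^aV.\tag{2.8}$$

Set $U=A(V+\tilde H)+HV^r$ with $A\ge1$ large. By (2.6)–(2.8),
$$LU\le C-cm^a(V+HV^r).$$
Since $\tilde H\le H+C$, we have $U\le C(V+HV^r)$, and (2.4) follows.

Next, $U\ge\max(V,H)$ and $HV^r\le W^\theta+V$. These give (2.2) and $F\ge U^\rho$. Finally, by (2.1),
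$$\phi\le C\sum_e\mathbb EZ_e^{a-1}\le Cm_2^{a-1}\le CV^{\sigma_1}.\qquad\square$$

## 3. The reset process

Fix $U$ as in Proposition 6. Put
$$o=(1,\dots,1),\qquad \Delta_t(y)=\delta_yP^t-\delta_oP^t,\qquad A_\varepsilon=\{m<\varepsilon\},\qquad\Omega_\varepsilon=\Omega\setminus A_\varepsilon .$$
For $0\le\varepsilon<1$ and $x\in\Omega_\varepsilon$, let $J_\varepsilon(x,dy)$ be the jump kernel restricted to $y\in A_\varepsilon$. Bulk pools at $x$ are at least $2\varepsilon$, and bath pools are at least $\varepsilon$. This gives two facts.

* **(J1)** Exactly one coordinate falls below $\varepsilon$ in such a jump. Coordinate $i$ falls into $du\subset(0,\varepsilon)$ at rate exactly $\phi_i(x)\,du$. The total rate is $\varepsilon\phi(x)\le C\varepsilon^a$.
* **(J2)** The other coordinates do not decrease, and $W$ does not increase.

Let $Q_\varepsilon^t$ be the semigroup on $\Omega_\varepsilon$ obtained by redirecting all these jumps to $o$. Thus $Q_0^t=P^t$.

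**Lemma 7.** *There are $\varepsilon_0,c,C>0$ with the following property. Let $0\le\varepsilon\le\varepsilon_0$, let $\zeta$ be a signed measure on $\Omega_\varepsilon$ of total mass zero with $|\zeta|(U)<\infty$, and put $\zeta_t=\zeta Q_\varepsilon^t$. Then*
$$\int_0^\infty|\zeta_s|(F)\,ds\le C|\zeta|(U),\qquad|\zeta_t|(U)\le Ce^{-c\varepsilon^at}|\zeta|(U).\tag{3.1}$$

*Proof. Minorization.* Let $r\in(0,1)$, $x\in[r,1/r]^I$ and $\varepsilon\le r/2$. For each site choose an edge leading one step closer to the baths. Order the sites by decreasing distance from the baths. Require exactly $N$ rings during $[0,1]$, namely those of the chosen edges in this order, each leaving its site with energy in $[r/2,r]$.

Before its turn a site can only gain energy, and after its turn it is untouched. The path stays in $[r/2,N/r]^I$, so the rates are bounded above and below. At its turn, the new energy of a site has conditional density at least $c$ on $[r/2,r]$. Hence
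$$Q^1_\varepsilon(x,\cdot)\ge\alpha\,\mathrm{Unif}([r/2,r]^I),\qquad\alpha=\alpha(r)>0.$$

By (2.2)–(2.3), each set $\{F\le M\}$ lies in such a box $[r,1/r]^I$. The positive and negative parts of $\zeta_s$ each give this set mass at least $\frac12\|\zeta_s\|-|\zeta_s|(F)/M$. Therefore
$$\|\zeta_{s+1}\|\le(1-\alpha)\|\zeta_s\|+\frac{2\alpha}M|\zeta_s|(F).$$
Integrating in $s$,
$$\int_0^t\|\zeta_s\|\,ds\le\frac{\|\zeta\|}\alpha+\frac2M\int_0^t|\zeta_s|(F)\,ds.\tag{3.2}$$

*Drift.* For small $\varepsilon$ we have $U\ge U(o)$ on $A_\varepsilon$. The reset process therefore satisfies (2.4) with the same constants. Apply Dynkin's inequality on successive unit time intervals, using $|\zeta_{n+s}|\le|\zeta_n|Q_\varepsilon^s$. Since $\|\zeta_s\|$ is nonincreasing, summation gives
$$|\zeta_t|(U)+c\int_0^t|\zeta_s|(F)\,ds\le|\zeta|(U)+C\|\zeta\|+C\int_0^t\|\zeta_s\|\,ds.$$
Insert (3.2) with $M=4C/c$. This proves the first bound in (3.1), and also $|\zeta_t|(U)\le C|\zeta_s|(U)$ for $s\le t$.

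Since $F\ge\varepsilon^aU$ on $\Omega_\varepsilon$,
$$t\varepsilon^a|\zeta_t|(U)\le C\int_0^t|\zeta_s|(F)\,ds\le C|\zeta|(U).$$
For $\varepsilon>0$ the weighted norm is thus halved in time $C\varepsilon^{-a}$. Iteration gives the second bound. $\square$

For a finite signed measure $\zeta$ on $\Omega_\varepsilon$, Duhamel's formula reads
$$\zeta P^t=\zeta Q_\varepsilon^t+\int_0^tds\int(\zeta Q^s_\varepsilon J_\varepsilon)(dy)\,\Delta_{t-s}(y).\tag{3.3}$$
To verify it, let $f$ be bounded and let $S^t$ be the semigroup killed on entering $A_\varepsilon$. Put $Bv(x)=\varepsilon\phi(x)v(o)$ and $h_t(x)=\int J_\varepsilon(x,dy)\,\Delta_t(y)(f)$. Decomposing at the first entrance into $A_\varepsilon$ shows that $v_t=P^tf|_{\Omega_\varepsilon}$ solves
$$v_t=S^tf+\int_0^tS^s(Bv_{t-s}+h_{t-s})\,ds.$$
Since $Q^t_\varepsilon=S^t+\int_0^tS^sBQ_\varepsilon^{t-s}ds$, the function $Q^t_\varepsilon f+\int_0^tQ_\varepsilon^sh_{t-s}\,ds$ solves the same equation. The operator $B$ is bounded, so Gronwall's lemma gives (3.3).

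In particular, for $\zeta$ as in Lemma 7, (J1) and $\phi\le CF$ give
$$\sup_t\|\zeta P^t-\zeta Q^t_\varepsilon\|\le C\varepsilon\,|\zeta|(U).\tag{3.4}$$

## 4. Proof of Theorem 1

From now on $t\ge1$ and
$$\lambda=t^{-1/a}.$$
A site with energy $\lambda$ waits a time of order $t$ for its next exchange.

**Preliminary rates.** For each $\theta\in(0,1)$,
$$\|\Delta_t(x)\|\le C_\theta\,\lambda^{1-\theta}\big(m(x)^{-1-\theta}+W(x)^\theta\big).\tag{4.1}$$
Indeed, put $\varepsilon=\lambda^{1-\theta}$, so that $\varepsilon^at=t^\theta$. The bound is trivial if $x\in A_\varepsilon$ or $\varepsilon>\varepsilon_0$. Otherwise apply (3.1), (3.4) and (2.2) to $\zeta=\delta_x-\delta_o$.

Since $\|\Delta_t\|\le2$, we have $\|\Delta_t\|\le2\|\Delta_t\|^{\beta/(1+\theta)}$ for $\beta\in(0,1]$. Taking $\theta$ small in (4.1) gives, for $\beta'<\beta$ and $\theta_0>0$,
$$\|\mu P^t-\delta_oP^t\|\le C\lambda^{\beta'}\mu(m^{-\beta}+W^{\theta_0}).\tag{4.2}$$
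This proves the last assertion of Theorem 1.

**Existence and uniqueness.** Let $\beta<1$. By Proposition 6, the laws $\delta_oP^h$, $0\le h\le1$, have uniformly bounded integrals of $m^{-\beta}+W^{1/2}$. By (4.2),
$$\sup_{0\le h\le1}\|\delta_oP^{t+h}-\delta_oP^t\|\le Ct^{-\beta'/a}\qquad\text{for each }\beta'<1.$$
Take $\beta'=(1+a)/2$ and sum over unit steps. Then $\delta_oP^t$ converges in norm to an invariant law $\pi$, with error $O(\lambda^{(1-a)/2})$. Together with (4.1), this gives
$$\|\delta_xP^t-\pi\|\le C_\theta\Big[\lambda^{1-\theta}\big(m(x)^{-1-\theta}+W(x)^\theta\big)+\lambda^{(1-a)/2}\Big].\tag{4.3}$$
By dominated convergence $\mu P^t\to\pi$ for every $\mu$, so $\pi$ is unique. Each ring preserves absolute continuity. Starting from an absolutely continuous $\mu$ therefore shows that $\pi$ is absolutely continuous.

**Moments.** By (2.4),
$$\int_0^tP^sF(o)\,ds\le Ct\qquad(t\ge1).\tag{4.4}$$
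Truncating $F$ and letting $t\to\infty$ gives $\pi(F)<\infty$. By (2.2), (2.3) and $\rho>\sigma$, there is $\eta>0$ with
$$\pi\big(m_2^{-(1-a+\eta)}+W^\eta\big)<\infty.\tag{4.5}$$
In particular $0<\Phi_i<\infty$.

**The tail.** Define
$$\Phi_i(u)=\int\pi(dx)\sum_{e\ni i}R_e(x)\,\mathbb E\big[Z_e^{-1}\mathbf 1_{\{Z_e>u\}}\big].$$
This increases to $\Phi_i$ as $u\downarrow0$. The next lemma therefore completes the proof of Theorem 1.

**Lemma 8.** *For some $\eta'>0$, the total variation on $(0,\varepsilon)$ of $\pi_i(du)-d_i^{-1}\Phi_i(u)u^{-a}du$ is $O(\varepsilon^{1-a+\eta'})$.*

*Proof.* Let $E\subset(0,1)$ be Borel, and run the stationary process during $[0,1]$. Among the rings of edges at $i$, count those that start with $x_i\in E$ and those that end with $x_i\in E$. The counts differ by $\mathbf 1_E(X_i(1))-\mathbf 1_E(X_i(0))$, which has mean zero. Thus
$$\int\mathbf 1_E(x_i)\sum_{e\ni i}R_e(x)\,\pi(dx)=\int_E\Phi_i(u)\,du.\tag{4.6}$$
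So on $(0,1)$, the measure $d_i^{-1}\Phi_i(u)u^{-a}du$ is the $i$-th marginal of $w\pi$, where
$$w(x)=\frac1{d_ix_i^a}\sum_{e\ni i}R_e(x)\le C.$$

Fix $b\in(0,1)$ with $(1-b)(1-a+\eta)>1-a$. If $x_i<\varepsilon$ and $m_2\ge\varepsilon^{1-b}$, then $w=1+O(\varepsilon^b)$. By (4.5), the variation $v(\varepsilon)$ in the lemma satisfies
$$v(\varepsilon)\le C\varepsilon^b\,\pi(x_i<\varepsilon)+C\varepsilon^{(1-b)(1-a+\eta)}.$$
Insert $\pi(x_i<\varepsilon)\le v(\varepsilon)+C\varepsilon^{1-a}$ and absorb $C\varepsilon^bv(\varepsilon)$ into the left side. $\square$

**Remark 9.** Identity (4.6) holds for any $a>0$ and any invariant law. It forces $\pi_i(du)\ge cu^{-a}du$ near $0$. Hence no invariant law exists when $a\ge1$.

## 5. One nearly empty site

From now on the network is doubly grounded. For $b\in(0,1-a)$ define the exceptional set
$$\mathcal B_t=\{m_2<\lambda^{1-b}\}\cup\{W>\lambda^{-1/b}\}.$$

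**Lemma 10.** *There is $\omega=\omega(b)>0$ such that the following holds for large $t$. If $\varepsilon\le\lambda^{1-b/4}$, $t'\in[t/2,t]$ and $y\in A_\varepsilon$, then*
$$\Big\|\Delta_{t'}(y)-\sum_i\mathbf 1_{\{y_i<\varepsilon\}}D_{i,t'}(y_i)\Big\|\le C\lambda^\omega+C\mathbf 1_{\mathcal B_t}(y).$$

*Proof.* The left side is bounded, so assume $y\notin\mathcal B_t$. Then exactly one coordinate $u=y_i$ is below $\varepsilon$, and all others are at least $\lambda^{1-b}$. Call a quantity *small* if it is $O(\lambda^\omega)$ for some $\omega>0$, uniformly in $\varepsilon$, $y$ and $t'$.

Let $Y$ be the process on the network with $i$ deleted, started from the other coordinates of $y$. (If $N=1$, statements about $Y$ are vacuous.) Let $E$ be the event that
$$m(Y_s)\ge\lambda^{1-b/2}\quad\text{and}\quad W(Y_s)\le2\lambda^{-1/b}\qquad\text{for all }s\le t.$$

Apply Proposition 6 to this smaller network. The process $U(Y_s)+C(t-s)$, $s\le t$, is a nonnegative supermartingale. By the maximal inequality, the first condition in $E$ fails with probability at most
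$$C\lambda^{(1-b/2)\gamma}\big(\lambda^{-(1-b)(1+\theta)}+\lambda^{-\theta/b}+\lambda^{-a}\big).$$
This is small if $\theta$ is close to $0$ and $\gamma$ is close to $1$, because $a<1-b$. The mean energy supplied by the baths up to time $t$ is at most $Ct$. So the second condition fails with probability at most $C\lambda^{1/b-a}$. Thus $\mathbb P(E^c)$ is small.

Let $\tau$ be an independent exponential time of rate $d_iu^a$. Define a process $X'$ as follows. Before $\tau$ it equals $(u,Y_s)$. At $\tau$ a uniformly chosen edge at $i$ rings. Afterwards it follows the original dynamics.

At a state $(u,z)$ with $m(z)\ge\lambda^{1-b/2}$, the true rate of each edge at $i$ is $u^a(1+O(\lambda^{b/4}))$. Couple $X$ and $X'$ by letting each edge ring in both at the smaller of its two rates, with the same $p$ and $\xi$. They separate before time $t$ with probability at most
$$\mathbb P(E^c)+Cu^a\lambda^{b/4}\,\mathbb E\tau,$$
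which is small. It remains to find the law of $X'_{t'}$. Put $t_2=t\lambda^{ab/8}$ and distinguish three cases.

*Case $\tau>t'$.* The conditional law is $\delta_u\otimes\mathrm{Law}(Y_{t'})$. By (4.3) for the smaller network, with $\theta$ close to $0$, its distance from $\delta_u\otimes\pi^{(i)}$ is small.

*Case $t'-t_2<\tau\le t'$.* The density of $\tau$ at $s$ is at most $1/s$. This case has probability at most $Ct_2/t$, which is small.

*Case $\tau\le t'-t_2$.* Outside an event of small probability, $E$ holds, the ring at $\tau$ has $p\wedge(1-p)\ge\lambda^{b/4}$, and $\lambda^{1-b/2}\le\xi\le\lambda^{-1/b}$ if it is a bath ring. Then
$$m(X'_\tau)\ge\lambda^{1-b/4},\qquad W(X'_\tau)\le4\lambda^{-1/b}.$$
The remaining time is at least $t_2$, and $t_2^{-1/a}=\lambda^{1-b/8}$. Condition on such a pair $(\tau,X'_\tau)$. By (4.3), the distance from $\pi$ at time $t'$ is at most
$$C\lambda^{(1-b/8)(1-\theta)}\big(\lambda^{-(1-b/4)(1+\theta)}+\lambda^{-\theta/b}\big)+C\lambda^{(1-b/8)(1-a)/2}.$$
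This is small when $\theta$ is close to $0$.

Combining the cases, up to a small error,
$$\delta_yP^{t'}=e^{-d_iu^at'}\,\delta_u\otimes\pi^{(i)}+(1-e^{-d_iu^at'})\,\pi.$$
Subtract $\delta_oP^{t'}$, whose distance from $\pi$ is small by (4.3). $\square$

## 6. Proof of Theorem 2

By linearity, it suffices to prove (1.1) for $\nu=\delta_o$. The terms involving $\nu_i$ are then exponentially small.

**Parameters.** Take $\theta\in(0,1]$ as in the definition of regularity, and fix a corresponding $U$. Then $\mu(U)<\infty$. The integrals $g_i$ converge absolutely by (3.1) with $\varepsilon=0$.

Choose $0<b<\min(1-a,\theta/2)$ with $(1-b)(1+\theta)>1$. Markov's inequality gives $\mu(\mathcal B_t)=o(\lambda)$. Let $\omega$ come from Lemma 10, and put $\omega'=a^2(\rho-\sigma)$. Fix $0<\delta<\min(b/4,\omega,\omega')$ and set
$$\varepsilon=\lambda^{1-\delta},\qquad t_1=t^{1-\delta/2}.$$
Then $\varepsilon^at=t^\delta$ and $\varepsilon^at_1=t^{\delta/2}$. Since $\mu(A_\varepsilon)=O(\varepsilon^\beta)$ for all $\beta<1$, and $1-\delta>a$, we also have
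$$\lambda^\omega\mu(A_\varepsilon)=o(\lambda),\qquad\varepsilon+\mu(A_\varepsilon)=o(1/t).\tag{6.1}$$
Decompose
$$\mu P^t-\delta_oP^t=\int_{A_\varepsilon}\Delta_t\,d\mu+\zeta P^t,\qquad\zeta=\mathbf 1_{\Omega_\varepsilon}\mu-\mu(\Omega_\varepsilon)\delta_o .$$

**Step 1: a site is nearly empty at the start.** For $u\ge\varepsilon$ we have $\|D_{i,t}(u)\|\le2e^{-t^\delta}$. So Lemma 10 and (6.1) give
$$\int_{A_\varepsilon}\Delta_t\,d\mu=\sum_i\int_0^\infty D_{i,t}(u)\,\mu_i(du)+o(\lambda).$$

**Step 2: a site becomes nearly empty later.** Put $\zeta_s=\zeta Q^s_\varepsilon$ and $\chi_s=\zeta_sJ_\varepsilon$. The norm $|\zeta|(U)$ is bounded uniformly in $t$. By (3.1) and (J1),
$$\|\zeta_s\|+\|\chi_s\|\le Ce^{-c\varepsilon^as},\qquad\int_0^\infty\|\chi_s\|\,ds\le C\varepsilon.$$
Hence (3.3) gives
$$\zeta P^t=\int_0^{t_1}ds\int\chi_s(dy)\,\Delta_{t-s}(y)+o(\lambda).$$

By (J2), a jump from $x\in\Omega_\varepsilon$ into $A_\varepsilon\cap\mathcal B_t$ requires $m(x)<\lambda^{1-b}$ or $W(x)>\lambda^{-1/b}$. In either case (2.2) gives $U(x)\ge\lambda^{-a^2}$. Then (2.3) gives $\phi(x)\le C\lambda^{\omega'}F(x)$. Therefore
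$$\int_0^\infty|\chi_s|(\mathcal B_t)\,ds\le C\varepsilon\lambda^{\omega'}=o(\lambda).$$
Also $\varepsilon\lambda^\omega=o(\lambda)$. By (J1), the $i$-th marginal of $\chi_s$ on $(0,\varepsilon)$ is $\zeta_s(\phi_i)\,du$. Lemma 10 now yields
$$\zeta P^t=\sum_i\int_0^{t_1}\zeta_s(\phi_i)\int_0^\varepsilon D_{i,t-s}(u)\,du\,ds+o(\lambda).$$

We have
$$\int_0^\infty e^{-d_iu^at}du=\Gamma(1+\tfrac1a)\,(d_it)^{-1/a},\tag{6.2}$$
and the integrand is monotone in $t$. Since $t_1=o(t)$ and $\varepsilon/\lambda\to\infty$, it follows that
$$\int_0^\varepsilon D_{i,t-s}(u)\,du=\int_0^\infty D_{i,t}(u)\,du+o(\lambda)$$
uniformly in $s\le t_1$. Moreover $\int_0^\infty|\zeta_s|(\phi_i)\,ds\le C$. So (1.1) follows once we show
$$\int_0^{t_1}\zeta_s(\phi_i)\,ds\longrightarrow g_i.\tag{6.3}$$

**Step 3: the coefficient.** Let $\zeta^0_s=(\mu-\delta_o)P^s$. By (3.4) and (6.1),
$$\sup_s\|\zeta_s-\zeta_s^0\|\le C\varepsilon+2\mu(A_\varepsilon)=o(1/t).$$
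By (2.3), $\phi_i-\phi_i\wedge n\le Cn^{1-\rho/\sigma}F$. Applying (3.1) to both $\zeta_s$ and $\zeta_s^0$ gives
$$\int_0^{t_1}|\zeta_s(\phi_i)-\zeta^0_s(\phi_i)|\,ds\le n\cdot o(1)+Cn^{1-\rho/\sigma}.$$
Let $t\to\infty$ and then $n\to\infty$. This proves (6.3), and hence (1.1).

**Proof of (a).** Integration by parts gives $\int e^{-d_iu^at}(\mu_i+\nu_i)(du)=O(\lambda)$. Now use (1.1) and (6.2).

**Proof of (b).** By (1.1) and (6.2),
$$\mu P^t-\nu P^t=\lambda\sum_i\ell_i\,(\varpi_{i,t}-\pi)+o(\lambda),$$
where $\varpi_{i,t}$ is the probability measure proportional to $e^{-d_iu^at}du\otimes\pi^{(i)}$. With probability tending to one, $\varpi_{i,t}$ has exactly the coordinate $i$ below $\sqrt\lambda$, while $\pi$ has none. These $N+1$ measures are thus asymptotically carried by disjoint sets, which gives the stated limit.

**Proof of (c).** Fix $i$, and suppose $g_i(\delta_y,\delta_x)=0$ for all $y$. By (3.1) and Fubini's theorem, $g_i$ then vanishes on every pair of laws that integrate $U$. Hence, for all $y$ and $h>0$,
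$$\int_0^h\big(P^s\phi_i(y)-P^s\phi_i(x)\big)\,ds=g_i(\delta_y,\delta_x)-g_i(\delta_yP^h,\delta_xP^h)=0.$$
The bounds $\phi_i\le CU^\sigma$ and $P^sU\le U+Cs$ give uniform integrability, so $P^s\phi_i\to\phi_i$ pointwise as $s\to0$. It follows that $\phi_i$ is constant. This contradicts $0<\phi_i(x)\le Cx_i^{a-1}$. $\square$

## 7. Proofs of Theorem 3 and Corollary 4

**Proof of Theorem 3.** By (4.2), $\|\mu P^t-\delta_oP^t\|=o(\lambda^{1-a})$. We may therefore take $\mu=\delta_o$, and then $\pi-\delta_oP^t=\int\Delta_t\,d\pi$.

Using (4.5), choose $b$ so small that $\pi(\mathcal B_t)=o(\lambda^{1-a})$. Let $\varepsilon=\lambda^{1-\delta}$, where $\delta\in(0,b/4)$ is so small that
$$\lambda^\omega\varepsilon^{1-a}+\varepsilon^{1-a+\eta'}=o(\lambda^{1-a}).\tag{7.1}$$

Theorem 1 gives $\pi(m<u)\le Cu^{1-a}$. Hence $\int_{\Omega_\varepsilon}m^{-1-\theta}d\pi\le C\varepsilon^{-a-\theta}$. For $0<\theta<\min(\eta,a\delta/2)$, (4.1) and (4.5) give
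$$\int_{\Omega_\varepsilon}\|\Delta_t\|\,d\pi\le C\lambda^{1-\theta}\varepsilon^{-a-\theta}\le C\lambda^{1-a+a\delta-2\theta}=o(\lambda^{1-a}).$$
On $A_\varepsilon$ use Lemma 10 and (7.1). The terms $D_{i,t}(y_i)$ with $y_i\ge\varepsilon$ have norm at most $2e^{-t^\delta}$. Altogether,
$$\int\Big\|\Delta_t(y)-\sum_iD_{i,t}(y_i)\Big\|\,\pi(dy)=o(\lambda^{1-a}).\tag{7.2}$$

By Lemma 8, replacing $\pi_i(du)$ by $d_i^{-1}\Phi_iu^{-a}du$ in $\int_0^\varepsilon D_{i,t}\,d\pi_i$ costs at most
$$C\varepsilon^{1-a+\eta'}+C(\Phi_i-\Phi_i(\varepsilon))\lambda^{1-a}=o(\lambda^{1-a}).$$
The range $u\ge\varepsilon$ is negligible for both measures. This proves (1.2). Finally,
$$\frac{\Phi_i}{d_i}\int_0^\infty e^{-d_iu^at}u^{-a}du=\kappa_i\,t^{1-1/a},\tag{7.3}$$
and the norm is computed as in Theorem 2(b). $\square$

**Proof of Corollary 4.** Let $\Pi_i=d_i^{-1}\Phi_iu^{-a}du\otimes\pi^{(i)}$. We first show that
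$$v_i(r):=\big\|\mathbf 1_{\{x_i<r\}}(\pi-\Pi_i)\big\|=o(r^{1-a})\qquad(r\to0).\tag{7.4}$$

Fix $z\in(0,1)$ and define $t$ by $r=z\lambda$. Restrict (1.2), with $\mu=\delta_o$, to $\{x_i<r\}$. On the right side, the multiples of $\pi$ and the terms indexed by $j\ne i$ contribute $o(\lambda^{1-a})$. In the remaining term, $1-e^{-d_iu^at}\le d_iz^a$ for $u<r$.

The set $\{x_i<r\}$ is entered at rate at most $r\phi_i$. By (4.4),
$$\mathbb P_o(X_i(t)<r)\le Crt=Cz^ar^{1-a}.$$
Thus $\limsup_{r\to0}v_i(r)/r^{1-a}\le Cz^a$. Letting $z\to0$ proves (7.4).

We also have $v_i(r)\le Cr^{1-a}$ for all $r>0$. Write $e^{-d_iu^at}=\mathbb P(u<\lambda\Theta)$, where $\Theta^a$ is exponential of rate $d_i$. Dominated convergence gives
$$\big\|e^{-d_ix_i^at}(\pi-\Pi_i)\big\|\le\mathbb E\,v_i(\lambda\Theta)=o(\lambda^{1-a}).\tag{7.5}$$

Since $\pi(f)=0$, the correlation equals $\int f(y)\,\Delta_t(y)(h)\,\pi(dy)$. By (7.2), (7.5) and $\pi(h)=0$, this is
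$$\sum_i\int f(y)\,e^{-d_iy_i^at}\,(\delta_{y_i}\otimes\pi^{(i)})(h)\,\Pi_i(dy)+o(\lambda^{1-a}).$$
The corollary follows from (7.3) and the continuity of $f$ and $h$ at $y_i=0$. $\square$

## References

[1] Y. Li, *On the polynomial convergence rate to nonequilibrium steady states*, Ann. Appl. Probab. 28 (2018), 3765–3812; arXiv:1607.08492.

[2] Y. Li and H. Xu, *Numerical simulation of polynomial-speed convergence phenomenon*, arXiv:1703.04008.

[3] Y. Li and W. Xie, *Thermal conductivity and local thermodynamic equilibrium of stochastic energy exchange models*, arXiv:1808.07953.

[4] Y. Li and L.-S. Young, *Polynomial convergence to equilibrium for a system of interacting particles*, arXiv:1601.00717.

[5] M. Brešar and A. Mijatović, *Subexponential lower bounds for $f$-ergodic Markov processes*, arXiv:2403.14826.

[6] M. Hairer and J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, in Seminar on Stochastic Analysis, Random Fields and Applications VI, Birkhäuser, 2011.

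[7] J. A. Cañizo and S. Mischler, *Harris-type results on geometric and subgeometric convergence to equilibrium for stochastic semigroups*, arXiv:2110.09650.

[8] O. Sarig, *Subexponential decay of correlations*, Invent. Math. 150 (2002), 629–653.

[9] S. Gouëzel, *Sharp polynomial estimates for the decay of correlations*, Israel J. Math. 139 (2004), 29–65.
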